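\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\e{\epsilon}
\def\s{\sigma}
\def\l{\lambda}
\def\i{^{-1}}
\def\kk{\Bbbk}
\def\ZZ{\mathbb Z}
\def\co{\mathcal O}
\def\cg{\mathcal G}
\def\fg{\mathfrak g}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\fr{\mathfrak r}
\def\fs{\mathfrak s}
\def\bt{\mathbf t}
\def\tphi{\tilde\phi}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Isomorphism numbers of $F$-crystals with a group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an $F$-crystal with an arbitrary smooth structure group, in equal or mixed characteristic, we show that a multiplicative form of the level torsion computes the isomorphism number up to a bounded error, and exactly when $q$ is large. The usual level torsion does not: for symplectic groups and $p=2$ it can be smaller than the isomorphism number, and it can be larger.
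\end{abstract}

\maketitle

\section{Introduction}

\subsection{} An $F$-crystal over an algebraically closed field is determined by a finite truncation, and its {\it isomorphism number} is the first level at which this happens. Vasiu \cite{V2} bounded this number from above by an invariant of linear algebra, the {\it level torsion}, and expected the two to agree. This was proved by Lau, Nicole and Vasiu \cite{LNV} for $p$-divisible groups, by Xiao \cite{X} for $F$-crystals, and by Nie \cite{N} in equal characteristic.

These are theorems about the general linear group. Isomorphism numbers of crystals with a structure group were introduced in \cite{V1}, and the upper bound \cite[Main Theorem A]{V2} covers unit groups of algebras; see also \cite{GV} for $p$-divisible groups with a group. Here we treat all smooth groups, in every characteristic. The equality turns out to be false already for symplectic groups, and we find the invariant which replaces the level torsion.

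\subsection{}\label{def} Let $F$ be a local field with uniformizer $\e$ and residue field $\mathbb F_q$ of characteristic $p$, and let $\kk \supset \mathbb F_q$ be algebraically closed. For a perfect $\kk$-algebra $R$, let $W(R)$ be the ring of $\co_F$-Witt vectors, which is $R[[\e]]$ in equal characteristic, and let $\s$ be its $q$-Frobenius. Put $\co=W(\kk)$ and $L=\co[1/\e]$.

Let $M$ be a free $\co$-module of rank $r$, $V=M[1/\e]$ and $H=\End(M)$. Let $\phi$ be a $\s$-linear automorphism of $V$ and $\tphi(y)=\phi y \phi\i$ for $y \in \End(V)$. Let $\cg \subset GL(M)$ be a smooth closed subgroup scheme whose generic fiber $G$ is normalized by $\phi$. For example, $\cg$ may come from any smooth affine group scheme over $\co_F$, such as a parahoric one, with $\phi=b\s$ and $b \in G(L)$. Write $\fg$ for the Lie algebra of $\cg$, $K=\cg(\co)$ and $K_n=K \cap (1+\e^n H)$.

Let $\End(V)=V_+ \oplus V_0 \oplus V_-$ be the decomposition by the sign of the slopes of $\tphi$, with projections $\pr_\bullet$. Call a pair $(j,\bullet)$ {\it admissible} if it is $(j,+)$ with $j \ge 0$, $(j,0)$ with $j \in \ZZ$, or $(j,-)$ with $j \le 0$. Put
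\begin{gather*}
O_\bullet=\{y \in V_\bullet;\ \tphi^j(y) \in H \text{ whenever } (j,\bullet) \text{ is admissible}\},\\
\Omega_\bullet=K \cap (1+O_\bullet), \qquad O=O_+ \oplus O_0 \oplus O_-, \qquad \Omega=\Omega_+\Omega_0\Omega_-.
\end{gather*}
Thus $O$ is Vasiu's level module. The sets $\Omega_\bullet$ and $\Omega_+\Omega_0$ are groups. We define
\begin{align*}
n_\cg&=\min\{n \ge 1;\ K_n \subset \{h\tphi(h)\i; h \in K\}\},\\
\ell_\cg&=\min\{n \ge 1;\ \e^n\fg \subset O\},\\
\l_\cg&=\min\{n \ge 1;\ K_n \subset \Omega\}.
\end{align*}
The first two are the isomorphism number and the level torsion, except that we round the value $0$ up to $1$. We call $\l_\cg$ the {\it multiplicative level torsion}. Multiplying $\phi$ by a power of $\e$ changes none of them, so we do not require $\phi(M) \subset M$.

\subsection{} In \S\ref{curves} we define an integer $D$ which depends on $\cg \subset GL(M)$ but not on $\phi$. One can take $D=r$ for $GL_r$ and $Sp_r$. For reductive $\cg$ it is bounded explicitly in terms of the root datum and the weights of $M$, independently of $F$.

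\begin{theorem}\label{main}
There is a constant $C$ depending only on $D$ such that $n_\cg \le \l_\cg \le n_\cg+C$ for every $\phi$. If $q>D$, then $n_\cg=\l_\cg$.
\end{theorem}

We always have $\ell_\cg \le \l_\cg$, with equality for $GL(M)$ (Corollary \ref{compare}). So Nie's inequality $n_\cg \ge \ell_\cg$ holds for every smooth group when $q>D$. The next result shows that in Theorem \ref{main} one can neither replace $\l_\cg$ by $\ell_\cg$ nor drop the condition on $q$, even for split reductive groups.

\begin{theorem}\label{ex}
Let $p=2$.

(a) Let $k \ge 1$ with $2 \in \e^k\co_F$. There is a triple $(M,\phi,\cg)$ with $\cg=Sp(M)$ and $n_\cg \ge \ell_\cg+k/2$.

(b) If $q=2$, there is a triple $(M,\phi,\cg)$ with $\cg=Sp(M)$ and $n_\cg<\ell_\cg \le \l_\cg$.
\end{theorem}

In particular, both Vasiu's inequality and its converse fail for principally quasi-polarized $F$-crystals when $F=\mathbb Q_2$. In equal characteristic $2$, the difference $n_\cg-\ell_\cg$ is unbounded as the rank grows.

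\begin{rem}
We do not determine the best condition on $q$; for $GL(M)$ none is needed, by \cite{N} and \cite{X}. Nor do we know whether Theorem \ref{ex} has analogues for exceptional groups with $p=3,5$.
\end{rem}

Theorem \ref{main} rests on two lemmas.

\begin{lemma}\label{first}
If $n \ge 1$ and $K_n \subset \Omega$, then $n_\cg \le n$.
\end{lemma}

\begin{lemma}\label{sec}
There are integers $s,s' \ge 0$, depending only on $D$ and $q$ and equal to $0$ if $q>D$, such that $K_{n+2s} \subset \Omega$ whenever $n \ge n_\cg$ and $n>s'$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The lemmas give $n_\cg \le \l_\cg \le n_\cg+s'+2s$. Let $C$ be the maximum of $s'+2s$ over all $q$.
\end{proof}

Lemma \ref{first} is proved by successive approximation, in the spirit of \cite[\S 3]{V2} and \cite{GHKR}; its hypothesis is a relative form of Willis's tidiness \cite{W}. For Lemma \ref{sec}, a linearization as in \cite{N} is ruled out in general by Theorem \ref{ex}. We show instead that functions of bounded degree can hardly distinguish $x, \s(x), \s^2(x), \dots$ from independent variables.

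\section{Gauss decompositions}

\subsection{} Let $e_a$ be the projector onto the part $V^a$ of $V$ of slope $a$, so that $V_+=\bigoplus_{a>b} e_a\End(V)e_b$. For an endomorphism $y$ of $V$, possibly with coefficients in an $L$-algebra, let $y_{\le a}$ be its diagonal block on $\bigoplus_{b \le a}V^b$. Put $\Delta(y)=\prod_a \det y_{\le a}$, where $a$ runs over the slopes. Then $\Delta(\tphi y)=\s\Delta(y)$, and $\Delta(uyu')=\Delta(u)\Delta(y)\Delta(u')$ for $u \in V_+ \oplus V_0$ and $u' \in V_0 \oplus V_-$.

If $\Delta(y)$ is invertible, there is a unique factorization $y=y_+y_0y_-$ with $y_\bullet \in 1+V_\bullet$. Put $P(y)=y_+y_0$. Extending $(y_{\le a})\i$ by zero, we have
\begin{equation}\label{inv}
P(y)\i=\sum\nolimits_a e_a (y_{\le a})\i.
\end{equation}
In particular $\Delta(y)P(y)\i$ and $\Delta(y)y_-$ are polynomial in $y$.

If $y \in G(L)$, its factors lie in $G(L)$ (cf. \cite[Proposition 2.1.8]{CGP}). Indeed, the ideal $I$ of $G$ is stable under the map induced by $\tphi$, hence is graded by slopes. Intersect $I$ with a finite dimensional graded space of functions on $GL(V)$ which is stable under right translation, and let $\omega$ span the top exterior power of the intersection. Then $y_-\omega$ is proportional to $P(y)\i\omega$. These two operators move the grading in opposite directions, so $y_-\omega=\omega$. Hence $y_-$ stabilizes $I$ and lies in $G(L)$. The same argument applies to $y_+$.

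We shall use the following fact (cf. \cite[Lemma 2.4]{V2}). If $\fr \subset \End(V)$ is a lattice and $y \in V_+ \oplus V_0$, then
\begin{equation}\label{rec}
\tphi^j(y) \in \fr \text{ for all } j \ge 0 \ \Longrightarrow\ \tphi^j(\pr_0 y) \in \fr \text{ for all } j \in \ZZ.
\end{equation}
Indeed, for large $j$ the element $\tphi^j(\pr_0 y)$ lies in $V_0 \cap \bigcap_{i \ge 0}\tphi^{-i}(\fr)$. This lattice of $V_0$ is mapped into itself by $\tphi$, hence onto itself, because the slope is $0$.

\subsection{}\label{curves} Choose finitely many $c_i \in \cg(\co[[t]])$ such that $c_i(0)=1$ and the $c_i'(0)$ span $\fg$. By the inverse function theorem, $K_n=\prod_i c_i(\e^n\co)$ for all $n \ge 1$. A {\it test curve} is a $K$-conjugate of some $c_i$.

For a test curve $c$, let $E_c \subset \co[[t]][1/\e]$ be the $L$-span of the products of $r$ minors of $c(t)$ of any sizes, the empty minor being $1$. It is unchanged when $c$ is conjugated by $GL(V)$. The {\it Weierstrass degree} of a nonzero series is the first index at which the valuation of its coefficients is minimal. It is bounded on $E_c$, since $E_c \cap \co[[t]]$ has finite dimensional image in $\kk[[t]]$. We let $D \ge 1$ be a common bound for all test curves.

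Suppose that, after multiplication by one unit of $\co[[t]]$, all minors of $c_i$ are polynomials of degree at most $\delta$. Then we can take $D=r\delta$. For $GL_r$ and $Sp_r$, curves $1+tX$ with $X$ of rank one give $\delta=1$. For reductive $\cg$, root subgroups and the curves $\chi(1+t)$ give $\delta=\max_\chi\sum_\omega|\<\omega,\chi\>|$. Here $\omega$ runs over the weights of $M$ with multiplicity, and $\chi$ over the coroots and a basis of cocharacters.

\begin{lemma}\label{crit}
Let $n \ge 1$. Then $K_n \subset \Omega$ if and only if, for every test curve $c$ and every $\bullet$, the power series $c(\e^nt)_\bullet-1$ has coefficients in $O_\bullet$.
\end{lemma}
\begin{proof}
If $g \in K_1 \cap \Omega$, then $P(g) \equiv g_-\i$ is unipotent modulo $\e$, so $\Delta(g) \in 1+\e\co$. Put $y=c(\e^nt)$. Its entries lie in the ring $\co\<t\>$ of series whose coefficients tend to $0$. As $\kk$ is infinite, an element of $\co\<t\>[1/\e]$ with integral values on $\co$ has integral coefficients.

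If $K_n \subset \Omega$, it follows that $\Delta(y) \in 1+\e\co\<t\>$. So $y_\bullet-1$ converges on $\co$. Its values lie in $O_\bullet$, and hence so do its coefficients.

Conversely, assume the condition on coefficients. Then $\Delta(y)$ is a product of eigenvalues of $y_0$, so it is integral over $\co[[t]]$ and therefore lies in $\co\<t\>$. The convergent series $\Delta(y)P(y)\i$ and $\Delta(y)y_-$ have coefficients in the algebras $O_+ \oplus O_0$ and $\co \oplus O_-$. So $y(t) \in \Omega$ whenever $t \in \co$ and $\Delta(y(t))$ is a unit. The reduction of $\Delta(y)$ is thus a nonzero polynomial with values in $\{0,1\}$, so it equals $1$. Hence $c(\e^n\co) \subset \Omega$ for every test curve $c$. For $g \in \Omega$ and $z \in c(\e^n\co)$ we get $gz=P(g)(g_-zg_-\i)g_- \in \Omega$. Therefore $K_n \subset \Omega$.
\end{proof}

\begin{cor}\label{compare}
We have $\ell_\cg \le \l_\cg$, with equality if $\cg=GL(M)$.
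\end{cor}
\begin{proof}
The coefficient of $t$ in $c(\e^nt)_\bullet$ is $\e^n\pr_\bullet c'(0)$, which gives the inequality. If $\e^nH \subset O$, write $y=c(\e^nt)=1+X$ and $U=y_-\i$. Then $U=1-\pr_-(XU)$ and $P(y)=1+(\pr_++\pr_0)(XU)$. The condition of Lemma \ref{crit} follows by induction on the degree in $t$.
\end{proof}

\section{Proof of Lemma \ref{first}}

\subsection{} We state the steps separately, since they are used again later. Write $K_n(R)$ for the $n$-th congruence subgroup of $\cg(W(R))$.

\begin{lemma}\label{small}
Let $R$ be a perfect $\kk$-algebra on which $x \mapsto x^q-x$ is surjective. For large $n'$, every element of $K_{n'}(R)$ equals $h\tphi(h)\i$ for some $h \in \cg(W(R))$.
\end{lemma}
\begin{proof}
For $X \in (\fg \cap O) \otimes W(R)$, the equation $Y-\tphi(Y)=X$ has a solution in the same module: use geometric series on $V_\pm$ and a $\tphi$-fixed basis of $\fg \cap O_0$. Let $g \in K_m(R)$. By smoothness $g \equiv 1+X \bmod \e^{2m}$ with $X \in \e^m\fg \otimes W(R)$. Solve for $Y \in \e^{m-\ell_\cg}\fg \otimes W(R)$, and choose $h \in \cg(W(R))$ with $h \equiv 1+Y \bmod \e^{2(m-\ell_\cg)}$. If $m$ is large, then $h\i g\tphi(h) \in K_{m+1}(R)$. Now iterate and pass to the limit.
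\end{proof}

\begin{lemma}\label{approx}
Let $\e H \subset \fr \subset H$ be a lattice closed under multiplication, with $\fr/\e H$ nilpotent. Suppose that for each $g \in K_n$ there are $h,v \in K \cap (1+\fr)$ with $h\tphi(h)\i=vgv\i$. Then $n_\cg \le n$.
\end{lemma}
\begin{proof}
If $g \in K_n \cap (1+\fr^j)$, then $h\i g\tphi(h)=h\i(gvg\i v\i)h$ lies in $K_n \cap (1+\fr^{j+1})$. After finitely many steps Lemma \ref{small} applies.
\end{proof}

\begin{lemma}\label{solve}
Suppose that $\Delta(g) \neq 0$ and $g_0 \in \Omega_0$ for all $g \in K_n$. Let $\Gamma$ be the closed subgroup generated by all $\tphi^j(g_0)$ with $g \in K_n$ and $j \in \ZZ$. Then for each $g \in K_n$ there is $v$, in the closed subgroup generated by $\Gamma$ and the $\tphi^j(g_+)$ with $j \ge 1$, such that
\begin{equation}\label{h}
h=v\,g_+g_0\,\tphi\i(g_-)\i\,\tphi^{-2}(g_-)\i\cdots
\end{equation}
satisfies $h\tphi(h)\i=vgv\i$.
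\end{lemma}
\begin{proof}
The group $(O_0/\e^mO_0)^\times$ is a perfect algebraic group with Frobenius $\tphi$. As $\Delta(g)=\Delta(g_0)$ is a unit, (\ref{inv}) shows that $g \mapsto g_0$ is a morphism to this group from an irreducible quotient $K_n/K_{m'}$. So the image of $\Gamma$ is a closed, connected, $\tphi$-stable subgroup. By Lang's theorem, the equation $z=\tphi(z)g_0$ has a finite nonempty set of solutions in it. Passing to the limit over $m$ gives a solution $z \in \Gamma$.

Put $P=P(g)$. As $\tphi(z)Pz\i \in 1+V_+$, the products $\tphi^m(z)\tphi^{m-1}(P)\cdots\tphi(P)P$ converge to some $u$, and $u=\tphi(u)P$. Take $v=\tphi(u)$. Then $h\tphi(h)\i=ug_-v\i=vgv\i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{first}]
Consider the sequences $(h_j)_{j \in \ZZ}$ in $K$ such that $\tphi(h_j) \in h_{j+1}K_1$ for all $j$ and $h_j \in 1+V_-$ for $j \ll 0$. They form a group which is stable under shifts. Comparing characteristic polynomials shows that every $h_j$ is unipotent modulo $\e$. By Kolchin's theorem there is $\fr$ as in Lemma \ref{approx} such that all terms of all these sequences lie in $1+\fr$.

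For $g \in K_n \subset \Omega$, one such sequence is given by $h_j=\tphi^j(g_-)\i$ for $j<0$ and $h_j=\tphi^j(P(g))$ for $j \ge 0$. By (\ref{rec}), all $\tphi^j(g_0)$ lie in $1+\fr$, and hence so do the $\tphi^j(g_+)$ with $j \ge 0$. So the elements $h$ and $v$ of Lemma \ref{solve} lie in $K \cap (1+\fr)$, and Lemma \ref{approx} applies.
\end{proof}

\section{Separating the powers of Frobenius}

\subsection{} From now on $R$ is the valuation ring of the Hahn series field $\kk((\tau^{\mathbb R}))$, and $\fm$ is its maximal ideal. A sequence in $W(R)[1/\e]$ is {\it weakly null} if its denominators are bounded and each of its Teichm\"uller coefficients tends to $0$ in $R$. For sequences in $W(R)$ this is $(\e,[\tau])$-adic convergence to $0$. Weakly null sequences are stable under sums and under multiplication by sequences with bounded denominators. If $y \in W(\fm)[1/\e]$, then $(\s^by)_{b \ge 0}$ is weakly null.

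Let $s \ge 0$ be minimal with $(q-1)q^s \ge D$, and put $s'=\sum_{j=0}^s(j+1)(q^j-1)$. Both vanish if $q>D$.

\begin{lemma}\label{sep}
There is $x \in W(\fm)$ with the following property. Let $E \subset \co[[t]][1/\e]$ be a finite dimensional $L$-space containing $1$ whose nonzero elements have Weierstrass degree at most $D$. Fix $n>s'$ and $a \in \ZZ$. For large $b$ let $A_b \in \bigotimes_{a \le i<b}\s^i(E)$, viewed as a series in $\bt=(t_a,\dots,t_{b-1})$. Let $A_b[n]$ be its value at $t_i=\e^n\s^i(x)$.

(1) If $A_b[n] \in W(R)$, then $A_b(\e^{n+s}\bt)$ has coefficients in $\co$.

(2) The same conclusion holds for every $b$ if $A_{b+1}|_{t_b=0}=A_b$ for all $b$ and $(A_b[n])_b$ is the sum of a sequence in $W(R)$ and a weakly null sequence.
\end{lemma}
\begin{proof}
We use Joyal's operator $\delta(y)=(\s(y)-y^q)/\e$ \cite{J}, both on $W(R)$ and on $F[t_a,t_{a+1},\dots]$ with $\s(t_i)=t_{i+1}$. Adding $\e^j[y]$ to $x$ does not change $\delta^{j'}(x)$ modulo $\e$ for $j'<j$, and it adds $y^{q^j}$ to $\delta^j(x)$ modulo $\e$. So we can choose $x \in W(\fm)$ with $\delta^j(x) \equiv \tau^{\gamma_j} \bmod \e$ for $0 \le j \le s$, where the $\gamma_j>0$ are linearly independent over $\mathbb Q$. We write $f(x)$ for the value of a series $f$ at $t_i=\s^i(x)$.

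Put $d_{ij}=\delta^j(t_i) \in F[t_i,\dots,t_{i+j}]$. By induction on $j$, it has no constant term, its denominators divide $\e^{(q^j-1)/(q-1)}$, and $d_{ij}(\e^s\bt) \in \e^{s-j}\co[\bt]$ for $j \le s$. For a multi-index $\mu$ with base $q$ expansions $\mu_i=\sum_j\mu_{ij}q^j$, put $f_\mu=\prod d_{ij}^{\mu_{ij}}$.

The same induction shows that $f_\mu$ is a nonzero multiple of $\bt^\mu$ plus a combination of monomials obtained from $\bt^\mu$ by repeatedly replacing some $t_i^q$ by $t_{i+1}$. Such a replacement lowers the total degree and increases none of the numbers $\sum_{m \le i}\mu_mq^{m-i}$. If all $\mu_m \le D$, these numbers are less than $Dq/(q-1) \le q^{s+1}$. So a polynomial of degree at most $D$ in each variable is a combination of the $f_\mu$ with $\mu$ in
$$I=\{\mu;\ \mu_i<q^{s+1} \text{ for all } i\}.$$
For $\mu \in I$, the reduction of $f_\mu(x)$ modulo $\e$ has valuation $\sum\mu_{ij}q^i\gamma_j$. These valuations are pairwise distinct.

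Next we pass from polynomials to $E$. Truncation maps $E \cap \co[[t]]$ isomorphically onto a direct summand of $\co[t]_{\le D}$. Extend the map from a truncation to its tail by zero on a complement and in degrees above $D$, and rescale $t$ by $\e^n$. This gives a linear map $\theta:\co[t] \to \e^nt\co\<t\>$ such that $\theta(1)=0$ and $e(\e^nt) \in (1+\theta)L[t]_{\le D}$ for all $e \in E$. Let $\theta_i$ be its $\s^i$-twist acting on the variable $t_i$, and put $\tilde f_\mu=\prod_i(1+\theta_i)f_\mu$. Then we have a finite expansion
$$A_b(\e^n\bt)=\sum_{\mu \in I}c_{\mu,b}\tilde f_\mu, \qquad c_{\mu,b} \in L.$$

Let $\mathcal D$ be the ring generated by the rings $\co\<\bt\>$ and the $d_{ij}$ with $j \le s$. If $f \in \mathcal D$, then $f(x) \in W(R)$ and $f(\e^s\bt)$ has integral coefficients. For $\mu \in I$ and a finite set $S$ of indices, write $f_\mu=f'f''$, where $f'$ collects the factors $d_{ij}$ with $[i,i+j] \cap S \neq \emptyset$. Then $\e^{s'|S|}f'$ is integral, so
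$$\Big(\prod_{i \in S}\theta_i\Big)f_\mu \in \e^{(n-s')|S|}\Big(\prod_{i \in S}t_i\Big)\co\<\bt\>f''.$$
Hence $\tilde f_\mu \in f_\mu+\e\mathcal D$. Moreover, if $\mu_i \neq 0$, then $\tilde f_\mu$ lies in the ideal of $\mathcal D$ generated by the $d_{i'j}$ with $i' \ge i$ and $j \le s$. So the family $(\tilde f_\mu(x))_{\mu \in I}$ is weakly null.

Since the valuations above are distinct, the $\e$-adic valuation of $A_b[n]$ is the least valuation of the $c_{\mu,b}$. This proves (1). It also shows that in (2) the $c_{\mu,b}$ have bounded denominators.

For (2), let $m \ge 0$ be minimal such that, for each $\mu$, we have $\e^mc_{\mu,b} \in \co$ for all large $b$. The terms of $\sum c_{\mu,b}\tilde f_\mu(x)$ with $\e^mc_{\mu,b} \notin \co$ have weakly null sum, because each $\mu$ occurs among them for only finitely many $b$. Suppose $m>0$. Then $\e^m$ times the sum of the other terms tends to $0$ modulo $\e$. As the valuations are distinct, each $\e^mc_{\mu,b}$ is eventually divisible by $\e$, contrary to the choice of $m$. So $m=0$. Finally, fix $b_0$ and set $t_i=0$ for $i \ge b_0$. This turns $A_b$ into $A_{b_0}$ and kills all but finitely many $\tilde f_\mu$. Taking $b$ large proves (2).
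\end{proof}

\section{Proof of Lemma \ref{sec}}

\subsection{} Fix a test curve $c$, and let $x$ be as in Lemma \ref{sep}.

\begin{lemma}\label{lift}
If $n \ge n_\cg$, then $c(\e^nx)=h\tphi(h)\i$ for some $h \in \cg(W(R))$ with $h \equiv 1 \bmod W(\fm)$.
\end{lemma}
\begin{proof}
Take $n' \ge n$ as in Lemma \ref{small}. The group $\{h \in K;\ h\tphi(h)\i \in K_n\}$ acts transitively on $K_n/K_{n'}$ by $g \mapsto hg\tphi(h)\i$. It acts through a closed subgroup of a perfect algebraic group $K/K_{n''}$. A dominant morphism of perfect varieties has a section over a nonempty \'etale open of its target. By homogeneity, the orbit map of $1$ has sections \'etale locally everywhere. As $R$ is strictly henselian, the orbit map is surjective on $R$-points.

Together with Lemma \ref{small}, this gives $h \in \cg(W(R))$ with $c(\e^nx)=h\tphi(h)\i$. Its reduction $\bar h \in K$ modulo $W(\fm)$ is fixed by $\tphi$. Replace $h$ by $h\bar h\i$.
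\end{proof}

Let $c^{(i)}$ be the series obtained by applying $\tphi^i$ to the coefficients of $c$. For $a \le j \le b$ put
\begin{gather*}
\Pi_{a,b}=c^{(a)}(t_a)\cdots c^{(b-1)}(t_{b-1}),\\
B_{a,b}=\Delta(\Pi_{a,b}), \qquad A_{a,j,b}=B_{a,b}\,P(\Pi_{a,b})\i\,\Pi_{a,j}.
\end{gather*}
By (\ref{inv}) and Cramer's rule, $B_{a,b}$ and the entries of $A_{a,j,b}$ are linear combinations of products of $r$ minors of the $r \times 2r$ matrix $\Pi_{a,j}\cdot(\Pi_{j,b} \mid 1)$. By the Cauchy--Binet formula they lie in $\bigotimes_{a \le i<b}\s^i(E_c)$, so Lemma \ref{sep} applies to them.

\begin{proof}[Proof of Lemma \ref{sec}]
Let $h$ be as in Lemma \ref{lift} and $h'=h\i$. Both $\Delta(h)$ and $\Delta(h')$ reduce to $1$ in $L$, so $h$ and $h'$ have Gauss decompositions over the field $W(\operatorname{Frac}R)[1/\e]$. We have
\begin{equation}\label{tele}
\Pi_{a,b}[n]=\tphi^a(h)\tphi^b(h')=\tphi^a(P(h))\,\eta\,\tphi^b(h'_0h'_-),
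\end{equation}
where $\eta=\tphi^a(h_-)\tphi^b(h'_+)$ tends $\e$-adically to $1$ as $-a,b \to \infty$. So for large $-a$ and $b$, the $\e$-adic absolute values satisfy
\begin{equation}\label{abs}
|B_{a,b}[n]|=|\Delta(h)|\,|\Delta(h')|.
\end{equation}

We first show that all $B_{a,b}(\e^{n+s}\bt)$ have integral coefficients. Let $\Sigma$ be the set of values of all the $\Pi_{a,b}$ at points with coordinates in $\e^{n+s}\co$. By (\ref{abs}) and Lemma \ref{sep}(1), $\Delta$ is bounded on $\Sigma$. Let $y \in \Sigma$ with $\Delta(y) \neq 0$. For large $m$ we have $y\tphi^m(y) \in \Sigma$ and
$$|\Delta(y\tphi^m(y))|=|\Delta(y)|^2\,|\Delta(y_-\tphi^m(y_+))|=|\Delta(y)|^2.$$
So $|\Delta| \le 1$ on $\Sigma$, and the claim follows.

Now put $n_1=n+s$, and let $h$, $h'$ and $\eta$ be attached to $n_1$ in place of $n$. The claim gives $B_{a,b}[n_1] \in W(R)$. Since $\Delta(h)$ and $\Delta(h')$ reduce to $1$, they have absolute value at least $1$. By (\ref{abs}) both lie in the local ring $W(R)$, and they are units of it. Hence the Gauss factors of $h$ and $h'$ are defined over $W(R)[1/\e]$ and reduce to $1$. As $V_0$ has a $\tphi$-fixed basis, the sequence $\tphi^b(h'_0)\i-1$ is weakly null.

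Fix $j$. By (\ref{tele}), $P(\Pi_{a,b}[n_1])=\tphi^a(P(h))P(\eta)\tphi^b(h'_0)$, and therefore
$$A_{a,j,b}[n_1]=\tphi^b(h'_0)\i\cdot\big(B_{a,b}[n_1]\,P(\eta)\i\,\tphi^a(h_-)\,\tphi^j(h')\big).$$
For large $-a$ and $b$, the second factor lies in $\tphi^j(H) \otimes W(R)$. Fix such an $a$, and apply Lemma \ref{sep}(2) to the coordinates in a basis of $\tphi^j(H)$. We find that $A_{a,j,b}(\e^{n+2s}\bt)$ has coefficients in $\tphi^j(H)$.

Set $t_i=0$ for $i \neq 0$, and put $y=c(\e^{n+2s}t_0)$. By the claim, $\Delta(y)$ is a unit of $\co[[t_0]]$. So the coefficients of $P(y)\i$ lie in $\tphi^j(H)$ for all $j \le 0$. Those of $y_-=P(y)\i y$ lie in $H$, and in $\tphi^j(H)$ for all $j \ge 1$. By (\ref{rec}), each $y_\bullet-1$ has coefficients in $O_\bullet$. Lemma \ref{crit} now gives $K_{n+2s} \subset \Omega$.
\end{proof}

\section{Proof of Theorem \ref{ex}}

We construct a crystal for which the linear terms of the Gauss decomposition are integral but one quadratic term is not. This gives (a). For (b) we add a non-integral linear term, which cancels the quadratic one because $\s(t) \equiv t^2 \bmod \e$.

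\subsection{} Put $\kappa=\e^{-k}$, so that $2\kappa \in \co$; in case (b) take $k=1$. Let $N=2q+1$. Let $d$ be a large odd integer, and choose $f>3d$ with $q^f \equiv 1 \bmod N$. Let $M_0$ have the basis $w_{a,i}$, where $1 \le |a| \le 12N+2$ and $i \in \ZZ/f$. On $V=M_0[1/\e]$ define
$$\phi(w_{a,i})=\e^aw_{a,i+1}, \qquad \<w_{-a,i},w_{a,i}\>=-\<w_{a,i},w_{-a,i}\>=1 \quad (a>0),$$
all other pairings being $0$. Then $\<\phi u,\phi u'\>=\s\<u,u'\>$. We identify $u \otimes u'$ with the endomorphism $y \mapsto u\<u',y\>$. The Lie algebra of $Sp(V)$ then consists of the symmetric tensors.

Given $\a_1,\a_2 \in V$, define $2 \times 2$ matrices
$$U^{i,j}(a)=\big(\<\phi^i\a_\mu,e_a\phi^j\a_\nu\>\big)_{\mu,\nu}, \qquad A=U^{0,-1},\quad B=U^{-1,-1},\quad C=U^{-1,0}.$$
Then $U^{i+1,j+1}=\s U^{i,j}$, $A(-a)=-C(a)^T$ and $B(-a)=-B(a)^T$. Let $E_{\mu\nu}$ be the matrix units. Fix $a>0$, and suppose that the only components of $\a_1,\a_2$ in $V^a \oplus V^{-a}$ are $\phi^{-j}(w_{a,0})$ in $\a_\nu$ and $\phi^{-i}(\gamma w_{-a,0})$ in $\a_\mu$. Then $U^{i,j}(a)=\gamma E_{\mu\nu}$, and $U^{i',j'}(a)=0$ unless $i'-j' \equiv i-j \bmod f$.

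We use this recipe to define $\a_1,\a_2$ as follows. Divide $\{1,\dots,12N\}$ into $2N$ {\it blocks} of six consecutive integers. Index them by an $N$-th root of unity $\zeta \in \co$ and a pair $(A_0,C_0) \in \{(E_{11},E_{22}),(-E_{21},E_{21})\}$. On such a block prescribe the values
\begin{align*}
A&=\kappa N\i\zeta\i A_0\cdot(1,0,0,0,-1,0),\\
B&=\zeta E_{21}\cdot(0,1,0,-1,0,0),\\
C&=C_0\cdot(0,0,1,0,0,-1).
\end{align*}
On the last block $\{12N+1,12N+2\}$ prescribe $A=C=0$ and $B=\theta E_{21}\cdot(1,-1)$. For now we take $\theta=0$. The negatives of these blocks are also called blocks. Each of $A,B,C$ sums to zero over each block; in particular $\<\a_1,\a_2\>=0$.

For a symmetric matrix $Y$ over $\co$ put $[Y]=\sum Y_{\mu\nu}\a_\mu \otimes \a_\nu$. For $X \in \End(V)$ put $X^\flat=(\<\a_\mu,X\a_\nu\>)_{\mu,\nu}$ and
$$S(X)=\pr_+(X)\pr_0(X)+\pr_+(X)\pr_-(X)+\pr_0(X)\pr_-(X).$$
Let $\mathcal Q$ be the set of operators $\tphi^j\pr_\bullet$ with $(j,\bullet)$ admissible and either $\bullet=0$ or $|j| \le f-2$. Let $J=E_{12}-E_{21}$.

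\begin{lemma}\label{sums}
Let $Q,Q' \in \mathcal Q$, and let $Y,Y'$ be symmetric matrices over $\co$.

(1) $(Q[Y])^\flat=0$.

(2) $(Q[Y]\cdot Q'[Y'])^\flat$ has entries in $\co$.

(3) $(QS([Y]))^\flat$ is $-\kappa\,\s\i(Y_{12})^2J$ if $Q=\tphi\i\pr_-$, and is $0$ otherwise.
\end{lemma}
\begin{proof}
Let $j,j'$ be the exponents of $Q,Q'$, and take $j'=j$ in (3). Up to twisting $Y$ and $Y'$ by powers of $\s$, the matrix in (1) is a sum of terms $U^{0,j}(a)YU^{j,0}(b)$. Those in (2) and (3) are sums of terms
$$U^{0,j}(a)\,Y\,U^{j,j'}(b)\,Y'\,U^{j',0}(c).$$
The range of summation is given by conditions on the relative order of the indices. In (2) these only compare $a$ with $b$ and $b$ with $c$.

On $V_0$, the map $\tphi^f$ acts as $\s^f$ on matrix entries, and $\s^f$ fixes the coordinates of the $\a_\mu$. So for $\bullet=0$ we may reduce the exponent modulo $f$. Also $U^{i,j}=0$ for $2 \le |i-j| \le f-2$. We may therefore assume $|j|,|j'|,|j-j'| \le 1$.

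If one index is alone in its block, summing it over that block gives $0$. So only terms with all indices in one block matter. In (1), the contribution of a block is proportional to a twist of $\zeta\i$ or $\zeta^2$. For $(j,j')=(0,0)$ it is proportional to a twist of $\zeta^3$. For $(j,j')=(-1,0)$, $(0,-1)$ or $(1,1)$, the three matrices are, up to order and a common twist, $A$, $\s B$ and $C$. This gives a twist of $\zeta^{q-1}$. All these contributions vanish when summed over $\zeta$.

There remain $(j,j')=(-1,-1)$, $(0,1)$ and $(1,0)$. Up to a common twist, the terms are $AYBY'C$, $BYCY'A$ and $CYAY'B$ respectively. Since $A,B,C$ have disjoint supports, terms with two equal indices vanish. Consider the sum of $A(a) \otimes B(b) \otimes C(c)$ over the triples in one fixed strict order. For the three scalar sequences on a positive block, this sum is $0$, $1$ or $-1$ according as the index of $A$, $B$ or $C$ is the middle one. Adding up all blocks, the sum is accordingly $\Xi'$, $\Xi-\Xi'$ or $-\Xi$, where
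$$\Xi=\kappa(E_{11} \otimes E_{21} \otimes E_{22}-E_{21}^{\otimes 3}), \qquad \Xi'=\kappa(E_{22} \otimes E_{12} \otimes E_{11}-E_{12}^{\otimes 3}).$$

In (2), reversing one inequality only changes the sign of the sum. So we may assume that the middle factor has the middle index. As $Y$ and $Y'$ are symmetric, $BYCY'A$ vanishes on $\Xi$ and $CYAY'B$ vanishes on $\Xi'$. The expression $AYBY'C$ takes the value $\kappa Y_{12}Y'_{12}J$ on $\Xi$ and the opposite value on $\Xi'$. Its value on $\Xi-\Xi'$ is thus $2\kappa Y_{12}Y'_{12}J$, which is integral. This proves (2).

In (3) only $j=-1$ is left. Distinct indices then force $\bullet=-$ and $b<a<c$. So we obtain the value of $AYBYC$ on $\Xi'$, with $Y$ twisted by $\s\i$.
\end{proof}

\subsection{} Choose $z_1,z_2$, multiples of basis vectors of negative slope, with $\<\a_\mu,z_\nu\>=\delta_{\mu\nu}$. Let $V'$ be the orthogonal complement of $\a_1,\a_2,z_1,z_2$. By Lemma \ref{sums}, the vectors $Q[Y]\a_\mu$ with $Q \in \mathcal Q$ are orthogonal to $\a_1,\a_2$ and pair integrally with one another. So their projections to $V'$ lie in a self-dual lattice $M'$ of $V'$, and
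\begin{equation}\label{pair}
\<M',Q[Y]\a_\mu\> \subset \co \qquad (Q \in \mathcal Q).
\end{equation}
All these vectors are obtained with $|j| \le 1$, and they involve only the $w_{a,i}$ with $|i| \le 2$. So we may choose $M'$ standard in the other coordinates, and independent of $d$ and $f$ in these.

In case (a) we keep $\theta=0$. In case (b) we now change $\theta$ to $\e^{(d-1)/2}$. This replaces $\a_2$ by $\a_2+\theta u$, where $u$ is a fixed vector orthogonal to the $\a_\mu$ and the $z_\mu$. The change is induced by the symplectic map $1-\theta(u \otimes z_2+z_2 \otimes u)$, which fixes $\a_1,z_1,z_2$. We replace $M'$ by its image under this map.

In both cases put
$$M''=\e^d(\co z_1+\co z_2), \qquad M=\e^{-d}(\co\a_1+\co\a_2) \oplus M' \oplus M''.$$
Then $M$ is self-dual, and we take $\cg=Sp(M)$. Put $\rho=\e^{-d}\theta^2$, which is $0$ in case (a) and $\e\i$ in case (b). Finally put
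\begin{gather*}
\fn=M' \otimes M''+M'' \otimes M'+M'' \otimes M'', \qquad Z=\e^{2d}(z_1 \otimes z_2+z_2 \otimes z_1),\\
\fs=\fn+\e^{2k+1}H, \qquad \fr=\fn+\e H.
\end{gather*}
Then $\fn$ is a nilpotent algebra, $Z \in \fn \setminus \e H$ and $Z\fn=\fn Z=0$.

We say that a scalar, vector or endomorphism has {\it order} $m$ if it is divisible by $\e^{m'}$ with respect to $M_0$, where $m-m'$ is bounded independently of $d$, $f$ and the variables $g$, $j$ below. Let $g=1+X \in K_{3d}$. Since $X \in \e^{3d}\fg+\e^{6d}H$, we can write
\begin{equation}\label{X}
X=\e^d[Y]+\e^{2d}\sum\nolimits_\mu(\a_\mu \otimes v_\mu+v_\mu \otimes \a_\mu)+(\text{order } 3d),
\end{equation}
where $Y$ is symmetric over $\co$ and $v_\mu \in M'$. Put $t=\s\i(Y_{12})$.

\begin{lemma}\label{factors}
Let $d$ be large. Then $\ell_\cg \le 3d$ in case (a), and $\ell_\cg>3d$ in case (b). For $g \in K_{3d}$ we have $\Delta(g) \neq 0$ and, modulo $\fs$,
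$$g_\pm \equiv 1+\rho\,\s(t)Z, \qquad \tphi\i(g_-) \equiv 1+\kappa t^2Z,$$
while $\tphi^j(g_\bullet) \equiv 1$ for every other admissible pair $(j,\bullet)$.
\end{lemma}
\begin{proof}
As $X$ has order $d$, the Gauss decomposition exists and $g_\bullet=1+\pr_\bullet(X-S(X)+\text{order } 3d)$. Let $(j,\bullet)$ be admissible, $Q=\tphi^j\pr_\bullet$ and $T=\tphi^j(g_\bullet)-1$. The operator $Q$ preserves $\End(M_0)$, and maps it into $\e^{|j|}\End(M_0)$ if $\bullet \neq 0$. If $Q \notin \mathcal Q$, then $T$ has order $3d$ and so lies in $\e^{2k+1}H$.

Let $Q \in \mathcal Q$. We compute $\<y,Ty'\>$, for $y,y'$ in the three summands of $M$, up to errors of order $d/2$. To this precision, (\ref{pair}) and Lemma \ref{sums}(3) remain valid in case (b).

If $y \in M'$ and $y'=\e^{-d}\a_\nu$, or conversely, we get $\<y,Q[Y]\a_\nu\>$ or its mirror image, which is integral by (\ref{pair}). If $y$ and $y'$ both run over the $\e^{-d}\a_\nu$, we get the matrix
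$$\e^{-d}(Q[Y])^\flat+\sum\nolimits_\mu\big(Q(\a_\mu \otimes v_\mu+v_\mu \otimes \a_\mu)\big)^\flat-(QS([Y]))^\flat.$$
All other pairs of summands give order $d$. So the class of $T$ modulo $\fs$ is determined by this matrix modulo $\co$.

The middle term is integral. Indeed, $Q^*=\tphi^{-j}\pr_{-\bullet}$ lies in $\mathcal Q$, and for $\a,\a',\a'' \in \{\a_1,\a_2\}$ and $v \in M'$ we have
$$\<\a,Q(\a' \otimes v+v \otimes \a')\a''\>=\s^j\<v,Q^*(\a \otimes \a''+\a'' \otimes \a)\a'\>,$$
to which (\ref{pair}) applies. The last term is given by Lemma \ref{sums}(3).

The first term is computed exactly as in Lemma \ref{sums}(1), and only the last block and its negative contribute. The result is $-\rho Y_{12}(E_{12}+E_{21})$ if $Q=\pr_\pm$. Otherwise it is divisible by $2\rho$, hence integral. Now $Z^\flat=-\e^{2d}(E_{12}+E_{21})$, and signs are irrelevant because $2\kappa,2\rho \in \co$. The congruences follow.

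The same computation without the term $S$ applies to $Q(X)$ for $X \in \e^{3d}\fg$. It shows that $\e^{3d}\fg \subset O$ if and only if $\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}]
By Lemma \ref{factors}, we can apply Lemma \ref{solve} to $K_{3d}$, and its element $v$ lies in $K \cap (1+\fs)$. The inverse of a symplectic map is its adjoint, so the congruences of Lemma \ref{factors} also hold for the inverses of the factors. In (\ref{h}), at most two factors lie outside $1+\fs$. Since $Z\fs$ and $\fs Z$ lie in $\e^{2k+1}H$, we obtain
$$h \equiv 1+(\rho\,\s(t)+\kappa t^2)Z \mod \fr.$$

In case (b) we have $\rho=\kappa=\e\i$ and $\s(t)+t^2 \in \e\co$. So $h \in K \cap (1+\fr)$ for every $g \in K_{3d}$. Lemma \ref{approx} gives $n_\cg \le 3d<\ell_\cg$.

In case (a), let $n=3d+i$ with $0 \le 2i<k$. For $t=\e^i[\xi]$ with $\xi \in \kk$, let $h_t$ be the element (\ref{h}) attached to
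$$g=1+\e^d\s(t)(\a_1 \otimes \a_2+\a_2 \otimes \a_1) \in K_n.$$
Then $h_t \in \kappa H$ and $h_t\tphi(h_t)\i \in K_n$. As above, $h_th_{t'}\i \equiv 1+\kappa(t^2-t'^2)Z \bmod \fr$. Since $2i<k$, the infinitely many cosets $Kh_t$ are distinct.

If $n \ge n_\cg$, each of these cosets contains an element fixed by $\tphi$. But the $\tphi$-fixed elements of $G(L) \cap \kappa H$ form a closed bounded subset of a finite dimensional $F$-vector space. This set is compact, so it meets only finitely many cosets of the open subgroup $K$. Hence $n_\cg>3d+i$ whenever $2i<k$, and so $n_\cg \ge 3d+k/2 \ge \ell_\cg+k/2$.
\end{proof}

\end{document}
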